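\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ins}{\mathrm{insert}}
\newcommand{\del}{\mathrm{delete}}
\newcommand{\spl}{\mathrm{split}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Q}{\mathsf Q}

\title{\bfseries The Information Bound for Priority Queues:\\ Deletions and Greedy Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fredman proved that $n$ keys whose order is one of $W$ given permutations can be sorted with $\log W+2n$ comparisons. We extend the information bound from sorting to every algorithm that reads its keys through a priority queue, even if it deletes most of them without learning their ranks. An algorithm with $n$ insertions and $W$ possible executions can be run deterministically with $\log W+O(n+n^{1/3}\log^{2/3}W)$ comparisons. This determines the comparison complexity of each such algorithm within an absolute constant factor, and asymptotically when $\log W$ is superlinear. In particular, the greedy solution of an independence system of rank $r\le n/2$ on $n$ elements takes $\Theta(n+r\log r)$ comparisons in the worst case, where lazy deletion gives $O(n\log(2r))$, and a minimum-weight basis of any matroid of rank $O(n/\log n)$ takes $O(n)$. The queue guesses that keys deleted earlier are smaller, and a wrong guess always reveals a key that can never be the minimum again. A second structure also partitions the keys around any chosen pivot, at a cost linear in the number of operations plus $\log W$. Only comparisons are counted.
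\end{abstract}

\section{Introduction}

A comparison has two outcomes, so a problem with $W$ possible answers needs $\log W$ comparisons. Fredman \cite{Fredman76} asked how good this bound is, and showed that for sorting it is always nearly attained: if the order of $n$ keys lies in a given set of $W$ permutations, inserting the keys one at a time by weighted binary search takes at most $\log W+2n$ comparisons. For the linear extensions of a partial order, Kahn and Saks \cite{KS84} obtained $O(\log W)$, and Kahn and Kim \cite{KK95} obtained it in polynomial time. Heaps with a working-set property have since given bounds of this type for the distance order of Dijkstra's algorithm \cite{HHRTT24}, for sorting with partial information \cite{HHIRTT25} and for antimatroids \cite{Berendsohn25}. In each of these problems the answer is a total order of the objects concerned.

Less is known when the answer leaves most of the order undetermined. The standard example is the set maxima problem of Graham, Yao and Yao \cite{GYY80}, which has $2^{O(n)}$ answers. It has a randomised algorithm with $O(n)$ comparisons \cite{GKKS93}, and Miltersen \cite{Miltersen26} recently gave a deterministic one with $O(n\log\log n)$. Another example is the minimum-weight basis of a known matroid \cite[Section~5]{Zadeh26}. More generally, a greedy algorithm takes the smallest admissible key, discards the keys that this choice rules out, and repeats. If it takes $r$ keys it has at most $n^r$ outcomes, yet the best general bound that we know of for it is $O(n\log(2r))$, from a heap with lazy deletion \cite{CT76}. The discarded keys are the obstacle. Brodal, Chaudhuri and Radhakrishnan \cite{BCR96} proved that no queue, even a randomised one, supports insertion, deletion and minimum with $O(1)$ amortised comparisons each, although $O(1)$ suffice when all operations are given in advance.

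We answer Fredman's question for all algorithms that access their keys through a priority queue. Their operations are not given in advance, but they come from a known list, and we show that the logarithm of the length of this list is essentially the whole price. The reason is a simple alternative. Of two keys in the queue, either the one deleted first is the smaller, or it is larger than a key that stays longer, and then it is never the minimum again. The order of deletion therefore predicts every comparison except those that leave one of the two keys irrelevant. We cannot tell which keys these are, but we can arrange that each of them spoils few searches. There are three contributions.
\begin{enumerate}
\item \emph{A queue that follows a forecast} (Section~\ref{sec:queue}). Given a distribution $\mu$ on operation sequences and $\varepsilon>0$, a deterministic queue serves every sequence $\sigma$ with $n$ insertions, for all keys, with $(1+\varepsilon)\log(1/\mu(\sigma))+O_\varepsilon(n)$ comparisons (Theorem~\ref{thm:queue}). The search is the bisection rule of \cite{GM59,Mehlhorn77}, and its use for insertion is Fredman's. Reducing the weight of a hypothesis that errs comes from searching with lies \cite{RMKWS80} and from the weighted majority algorithm \cite{LW94}. Predicting comparisons from the order of deletion, and the eviction rule that bounds the errors of this prediction (Lemma~\ref{lem:wrong}), are new.
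\item \emph{The complexity of queue algorithms and of greedy rules} (Section~\ref{sec:clients}). We give matching bounds for each algorithm separately (Theorems~\ref{thm:client} and~\ref{thm:greedy}). For independence systems of rank $r$ the worst case is $\Theta(n+r\log r)$, even if the greedy solution is wanted only as a set (Theorem~\ref{thm:indep}).
\item \emph{Splitting at a pivot} (Section~\ref{sec:split}). If the algorithm may also ask for the set of keys below a key of its choice, the bound survives up to a constant factor (Theorem~\ref{thm:split}). The closest result is Miltersen's \cite[Lemma~2]{Miltersen26}: a recursive procedure that discards keys and cuts at medians, with $W$ possible traces, needs $O(n\log\log n+\log W)$ comparisons. His proof lets the traces vote on insertions into sorted lists and halves the weights of some traces, and ours does likewise. Our bound has no $\log\log n$ and allows insertions at any time, but it does not cover cuts at medians.
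\end{enumerate}
Section~\ref{sec:disc} compares the two structures and says what remains open. Table~\ref{tab:guide} summarises the statements.

\begin{table}[ht]
\caption{The main statements. Here $n$ counts insertions or elements, $\nu$ insertions into a nonempty queue and $q$ splits, and $H=\log(1/\mu(\sigma))$.}\label{tab:guide}
\centering\footnotesize
\begin{tabular}{llll}
\toprule
Statement & Setting & Upper bound & Lower bound\\
\midrule
Theorem~\ref{thm:queue} & any forecast, $B\ge10$ & $(1+10/B)H+3B^2n$ & \\
Theorem~\ref{thm:client} & $W$ executions & $\log W+R(2\nu,\log W)$ & $\max(\nu,\log W)$\\
Theorem~\ref{thm:greedy} & $W$ greedy sequences & $\log W+R(n,\log W)$ & $\max(n-1,\log W)$\\
Theorem~\ref{thm:indep} & greedy set, rank $r\le n/2$ & $\log r!+n+R(n,n+\log r!)$ & $\max(n-1,\log r!)$\\
Theorem~\ref{thm:split} & any forecast, with splits & $15H+34n+2q$ & \\
\bottomrule
\end{tabular}
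\end{table}

\emph{Notation.} Logarithms are binary. An item has a name and a key; keys are distinct, and $x<y$ means that the key of $x$ is the smaller. Keys are accessible only by comparisons, and all other computation is free. When hypotheses carry weights, the \emph{mass} of a set of hypotheses is its share of the current total weight. The remainder in our bounds is
\[
R(n,H)=300\,n+22\,n^{1/3}H^{2/3},
\]
which is $O(n+H)$ always and $o(H)$ when $H/n\to\infty$.

\section{A Queue That Follows a Forecast}\label{sec:queue}

\subsection{Schedules and Forecasts}

\begin{definition}[Schedule, forecast]\label{def:schedule}
A \emph{schedule} is a finite sequence of operations $\ins(x)$ and $\del(x)$ in which each item is inserted at most once, and is deleted at most once and only after its insertion. An item is \emph{live} from its insertion until its deletion. A queue \emph{serves} a schedule if it receives the operations one at a time and, after each of them, names the smallest live item if there is one. A \emph{forecast} is a nonnegative function $\mu$ on schedules, of finite support and of sum at most $1$.
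\end{definition}

A schedule consists of names only, and any live item may be deleted. Nothing relates the keys to the forecast.

Let $d_\sigma(x)$ be the position of $\del(x)$ in $\sigma$, or $\infty$ if there is none. We say that $y$ \emph{outlives} $x$ in $\sigma$ if $d_\sigma(y)\ge d_\sigma(x)$. Of any two items, at least one outlives the other.

\subsection{A Search That Can Be Interrupted}

A sorted list $y_1<\dots<y_k$ with $k\ge1$ has $k+1$ \emph{slots} for a further item $x$: slot $j$ lies just before $y_j$, and slot $k+1$ lies after $y_k$. Given probabilities $p_1,\dots,p_{k+1}$ on the slots, put
\[
m_j=p_1+\dots+p_{j-1}+p_j/2 .
\]
The search maintains an interval $[a,b]$ of slots, initially $[1,k+1]$. While $a<b$, it takes the largest $i\in[a,b-1]$ with $m_i\le(m_a+m_b)/2$ and compares $x$ with the \emph{pivot} $y_i$. It sets $b=i$ if $x<y_i$, and $a=i+1$ otherwise. Thus at every moment, if $a>1$ then $y_{a-1}$ was a pivot and is smaller than $x$, and if $b\le k$ then $y_b$ was a pivot and is larger than $x$. No item is a pivot twice in one search.

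\begin{lemma}\label{lem:search}
After $t\ge1$ comparisons, $p_a+\dots+p_b\le2^{2-t}$.
\end{lemma}

\begin{proof}
The choice of $i$ gives $m_i\le(m_a+m_b)/2\le m_{i+1}$, so each comparison at least halves $m_b-m_a$. Just before comparison number $t$ we therefore have $a<b$ and $m_b-m_a\le2^{1-t}$. For $a<b$ we have $m_b-m_a\ge(p_a+p_b)/2$, so at that moment
\[
p_a+\dots+p_b=(m_b-m_a)+\frac{p_a+p_b}2\le2(m_b-m_a)\le2^{2-t}.
\]
The comparison can only shrink the interval.
\end{proof}

\subsection{The Queue}

An item $y$ is \emph{known to be smaller} than $x$ if $y<x$ follows by transitivity from the comparisons made so far. A live item is \emph{exposed} if no live item is known to be smaller than it.

Fix a forecast $\mu$ and an integer $B\ge10$. The queue keeps a weight $w(\sigma)$ for each schedule, initially $\mu(\sigma)$. It also keeps a list $y_1,\dots,y_k$ of live items, the \emph{spine}, in which each item is known to be smaller than the later ones. Each item on the spine has a counter, set to zero whenever the item joins the spine.

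\begin{definition}[The queue $\Q_B$]\label{def:queue}
On receiving an operation, set to zero the weight of every schedule that does not begin with the operations received so far. If the operation deletes an item of the spine, remove that item. Then, as long as some exposed item is off the spine, make an \emph{attempt} for one such item $x$. Finally name $y_1$, if the spine is nonempty.

If the spine is empty, the attempt puts $x$ on it. Otherwise the attempt is \emph{proper} and has four steps.
\begin{enumerate}
\item For each $\sigma$ of positive weight, let $j_\sigma$ be the least $j$ such that $y_j$ outlives $x$ in $\sigma$, or $k+1$ if there is none. Let $p_j$ be the mass of $\{\sigma:j_\sigma=j\}$.
\item Search for $x$ in the spine with these probabilities, until $a=b$ or $B$ comparisons have been made.
\item Multiply by $2^{-B}$ the weight of every $\sigma$ with $j_\sigma\notin[a,b]$.
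\item If $a=b$, insert $x$ in slot $a$. Add one to the counter of each pivot of the search, and \emph{evict} from the spine each item whose counter has reached $B$.
\end{enumerate}
\end{definition}

An evicted item stays live, and it is tried again when it is exposed, possibly at once. The answers are correct: the smallest live item is exposed, so when the loop ends it is on the spine, where it must come first. Termination is part of Theorem~\ref{thm:queue}.

\subsection{Wrong Predictions Are Few}

Let $\sigma^*$ be the schedule actually served, with $\mu(\sigma^*)>0$. Its weight is never set to zero, so masses are well defined. Let $n^\circ$ be the number of items that are at some time live together with another item. No other item takes part in a proper attempt. Call a proper attempt \emph{wrong} if $j_{\sigma^*}\notin[a,b]$ at step~3.

For example, suppose that $\sigma^*$ deletes $y_1,y_2,y_3$ at times $13,18,22$ and deletes $x$ at time $20$. It predicts the slot between $y_2$ and $y_3$. If in fact $y_3<x$, then $x$ is never the minimum again. If in fact $x<y_2$, the same holds for $y_2$. The queue does not know $\sigma^*$, so $y_2$ may stay on the spine and mislead later searches. The counters limit this damage.

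\begin{lemma}\label{lem:wrong}
At most $(B+1)n^\circ$ attempts are wrong.
\end{lemma}

\begin{proof}
Call a live item $x$ \emph{dominated} if some live item that outlives $x$ in $\sigma^*$ is known to be smaller than $x$. A dominated item remains dominated as long as it is live. It is never exposed again, so no later attempt is made for it.

Consider a wrong attempt for $x$, and write $j=j_{\sigma^*}$.

Suppose that $j<a$. The search has shown $y_{a-1}<x$, so $y_j$ is known to be smaller than $x$, and $y_j$ outlives $x$ by the definition of $j$. Hence $x$ is now dominated, and this is the last attempt for $x$. There are at most $n^\circ$ attempts of this kind.

Suppose that $j>b$. Then $b\le k$, the item $y_b$ was a pivot, and the search has shown $x<y_b$. Since $b<j$, the item $y_b$ does not outlive $x$, so $x$ outlives $y_b$. Hence $y_b$ is dominated at the end of the attempt, and we charge the attempt to $y_b$. After its first charge an item never joins the spine anew, so all its charges fall within one stay on the spine. Each charge raises its counter, so it receives at most $B$ of them. There are at most $Bn^\circ$ attempts of this kind.
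\end{proof}

\subsection{The Number of Comparisons}

\begin{theorem}\label{thm:queue}
Let $\mu$ be a forecast and $B\ge10$ an integer. For every schedule $\sigma^*$ with $\mu(\sigma^*)>0$ and every assignment of keys, $\Q_B$ serves $\sigma^*$ with at most
\begin{equation}\label{eq:main}
\Big(1+\frac{10}B\Big)\log\frac1{\mu(\sigma^*)}+3B^2n^\circ
\end{equation}
comparisons. If bounds $n^\circ\le n$ and $\log(1/\mu(\sigma^*))\le H$ are given in advance, with $n\ge1$, a suitable $B$ makes this at most $H+R(n,H)$.
\end{theorem}

\begin{proof}
Stop the queue after any finite number of attempts. Let $C$ be the number of comparisons and $A$ the number of proper attempts made so far.

A proper attempt that does not insert its item makes $B$ comparisons, so there are at most $C/B$ of these. Each comparison raises one counter, so there are at most $C/B$ evictions. An item joins the spine at most once more often than it is evicted. Hence
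\begin{equation}\label{eq:attempts}
A\le n^\circ+2C/B .
\end{equation}

Consider a proper attempt with $t$ comparisons, where $1\le t\le B$. By Lemma~\ref{lem:search}, the schedules that keep their weight at step~3 have mass at most $2^{2-t}$. The total weight is thus multiplied by at most $2^{2-t}+2^{-B}\le5\cdot2^{-t}$. The total starts at most $1$ and never increases, so it is now at most $5^A2^{-C}$. On the other hand, Lemma~\ref{lem:wrong} gives
\[
w(\sigma^*)\ge\mu(\sigma^*)\,2^{-B(B+1)n^\circ}.
\]
Put $H^*=\log(1/\mu(\sigma^*))$. The last two bounds give $C\le H^*+B(B+1)n^\circ+A\log5$. With \eqref{eq:attempts} and $\log5<5/2$,
\[
(1-5/B)\,C\le H^*+(B^2+B+3)\,n^\circ .
\]
For $B\ge10$ we have $(1-5/B)^{-1}\le1+10/B\le2$ and $2(B^2+B+3)\le3B^2$, which proves \eqref{eq:main}. Each proper attempt makes a comparison, and any other attempt leaves the spine nonempty, so every loop of Definition~\ref{def:queue} ends.

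For the last assertion let $u=(H/n)^{1/3}$ and $B=\max(10,\lceil u\rceil)$. Then $10H/B\le10\,n^{1/3}H^{2/3}$. Either $B=10$ or $B\le2u$, so $3B^2n\le300\,n+12\,n^{1/3}H^{2/3}$.
\end{proof}

\subsection{Cost}

The queue maintains the transitive closure of its comparisons, and it scans the support of $\mu$ at each attempt. For a uniform forecast, its running time is therefore polynomial in $B$ and in the total length of the listed schedules. In the applications below the list is usually exponentially long. As in \cite{Fredman76,Miltersen26}, the results are then statements about the depth of comparison trees.

\section{Algorithms With Few Executions}\label{sec:clients}

\subsection{Clients of a Queue}

A \emph{client} is a deterministic, terminating procedure on a fixed finite set of items. It issues a schedule, and its only information about the keys is the name returned after each operation. Its \emph{execution} is the schedule together with these names. Let $W$ be the number of executions over all orders of the keys. Let $\nu$ be the largest number, in one execution, of insertions into a nonempty queue. Let $\OPT$ be the least depth of a comparison tree that outputs the execution; this tree may compare any keys at any time.

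\begin{theorem}\label{thm:client}
For every client,
\[
\max(\nu,\log W)\le\OPT\le\log W+R(2\nu,\log W).
\]
The lower bound also holds for the worst-case expected cost of randomised algorithms that never err.
\end{theorem}

\begin{proof}
Give weight $1/W$ to the schedule of each execution, and run the client on $\Q_B$. If an item is inserted into an empty queue and later shares the queue, the very next operation is an insertion into a nonempty queue. Hence $n^\circ\le2\nu$, and Theorem~\ref{thm:queue} gives the upper bound. If $\nu=0$, no comparison is made.

For the lower bound $\log W$, pick one order for each execution and draw the input uniformly from these $W$ orders. They reach distinct leaves of every correct tree, so the mean depth is at least $\log W$.

For the lower bound $\nu$, fix an order whose execution has $\nu$ insertions into a nonempty queue. Pair each item $x$ so inserted with the minimum $y$ just before its insertion. These $\nu$ pairs form a forest, since each joins a different item to an item inserted earlier. The execution determines whether $x<y$. The comparisons made on this input must therefore connect $x$ to $y$: otherwise the component of $x$ could be placed wholly below or wholly above that of $y$ without changing any outcome. A graph that connects the ends of all edges of a forest with $\nu$ edges has at least $\nu$ edges.

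Both arguments apply to every correct tree with the same input distribution, and hence to mixtures of correct trees.
\end{proof}

Thus $\OPT=\Theta(\nu+\log W)$ with absolute constants, and randomisation without error saves at most a constant factor. If $(\log W)/\nu\to\infty$, then $\OPT=(1+o(1))\log W$.

\begin{remark}[Promises and priors]\label{rem:prior}
If the order is promised to lie in a given set, the upper bound holds with $W$ the number of executions on that set. If the order has a known distribution, take for $\mu$ the law of the schedule. The mean of \eqref{eq:main} is then at most $(1+10/B)h+6B^2\nu$, where $h$ is the entropy of the execution, and no tree has mean depth below $h$.
\end{remark}

\subsection{Greedy Rules}

A \emph{greedy rule} on a set $E$ of $n\ge1$ elements prescribes, after the choices $e_1,\dots,e_i$, a set $A(e_1,\dots,e_i)$ of admissible elements. All of $E$ is admissible at the start, and
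\[
A(e_1,\dots,e_i)\subseteq A(e_1,\dots,e_{i-1})\setminus\{e_i\}.
\]
The dependence on the earlier choices is otherwise arbitrary. The \emph{greedy sequence} is obtained by choosing the smallest admissible element until none is left.

\begin{theorem}\label{thm:greedy}
If a greedy rule has $W$ possible greedy sequences, the least number of comparisons that finds the greedy sequence in the worst case lies between $\max(n-1,\log W)$ and $\log W+R(n,\log W)$.
\end{theorem}

\begin{proof}
Fix an order of the names. Insert all elements in this order, and after each choice delete, in this order, the elements that have ceased to be admissible. The schedule is a function of the greedy sequence, so there are at most $W$ schedules, and Theorem~\ref{thm:queue} applies with $H=\log W$. Conversely, a correct tree has at least $W$ leaves, and it finds the minimum $e_1$ of $n$ keys.
\end{proof}

\subsection{Independence Systems and Matroids}

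An \emph{independence system} on $E$ is a nonempty family of subsets that is closed under taking subsets. Its \emph{rank} is the largest size of a member. Its \emph{greedy set} is built by scanning $E$ in increasing order and keeping each element whose addition preserves independence \cite{KH78}. Let $G(n,r)$ be the largest, over all systems of rank at most $r$ on $n$ elements, of the worst-case number of comparisons needed to find the greedy set. The system is known, and the order within the greedy set is not asked for.

\begin{theorem}\label{thm:indep}
For $1\le r\le n/2$,
\[
\max(n-1,\log r!)\le G(n,r)\le\log r!+n+R(n,n+\log r!).
\]
Hence $G(n,r)=\Theta(n+r\log r)$, and $G(n,r)=(1+o(1))\,r\log r$ when $(r\log r)/n\to\infty$.
\end{theorem}

\begin{proof}
Discard the elements that lie in no independent set; if none remain, no comparison is needed. Call an unchosen element admissible if it can be added to the chosen ones. This is a greedy rule. Each greedy sequence is an ordering of a set of at most $r$ elements, so $W\le2^nr!$, and Theorem~\ref{thm:greedy} gives the upper bound.

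The system of all sets of size at most one asks for the minimum, which takes $n-1$ comparisons. For the bound $\log r!$, take a set $X$ of $r$ elements and $r$ further elements $z_1,\dots,z_r$. The independent sets are the subsets of $X$ and the sets
\[
\{z_t\}\cup S,\qquad 1\le t\le r,\quad S\subseteq X,\quad|S|<t .
\]
The other $n-2r$ elements lie in no independent set, and we give them fixed negative keys. The rank is $r$. As long as only elements of $X$ have been kept, the scan keeps every element of $X$, and it rejects $z_t$ exactly when at least $t$ have been kept. So the greedy set is $X$ if and only if
\begin{equation}\label{eq:below}
\text{each $z_t$ is larger than at least $t$ elements of $X$.}
\end{equation}

For a bijection $\pi:X\to\{1,\dots,r\}$, give $x\in X$ the key $\pi(x)$ and give $z_t$ the key $t+\frac12$. Then \eqref{eq:below} holds. Suppose that two bijections $\pi\ne\pi'$ reach the same leaf of a correct tree. A strict inequality between two elements that holds in both key assignments holds in their pointwise maximum, so the maximum satisfies every comparison on the path to that leaf. In the maximum, the keys of $X$ are integers with sum larger than $1+\dots+r$. For some $t$, the $t$-th smallest of them is therefore at least $t+1$, and \eqref{eq:below} fails. A small perturbation makes the keys distinct and preserves all strict inequalities. The resulting input reaches the same leaf and has a different greedy set, a contradiction. The tree thus has at least $r!$ leaves.
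\end{proof}

\begin{corollary}\label{cor:matroid}
A minimum-weight basis of a known matroid on $n$ elements can be found deterministically with $O(n+r\log(r+1))$ comparisons, where $r$ is the smaller of its rank and its corank. This is $O(n)$ whenever $r=O(n/\log n)$.
\end{corollary}

\begin{proof}
The minimum-weight basis is the greedy set of the matroid. Its complement is the greedy set of the dual matroid for the reversed order. Apply Theorem~\ref{thm:indep} to whichever has rank $r$; the case $r=0$ is trivial.
\end{proof}

Theorem~\ref{thm:indep} uses no exchange property. Given any family of $r$-element sets, the member whose sorted list of keys is lexicographically least is the greedy set of the downward closure of the family. For example, in a graph with $v$ vertices and $m$ edges, the lexicographically least perfect matching or Hamiltonian cycle, when one exists, is determined by $O(m+v\log v)$ comparisons of edge weights. (If $r$ exceeds half the number of elements, sorting already meets the bound.)

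\subsection{What the Bound Does Not Say}

The number $W$ counts executions or ordered outputs, and it cannot be replaced by the number of unordered outputs. For $r=n/2$, the system in the proof of Theorem~\ref{thm:indep} has at most $2^n$ greedy sets and needs $\Omega(n\log n)$ comparisons. That system is not a matroid when $r\ge2$, so it gives no lower bound in Corollary~\ref{cor:matroid}. The queue also depends on the forecast. By the trade-off of \cite{BCR96}, no queue has constant amortised cost on all schedules, so some dependence is necessary.

\section{Splitting at a Pivot}\label{sec:split}

\subsection{Records and Useful Outcomes}

We add an operation $\spl(z)$, for a live item $z$, which returns the set of live items smaller than $z$ and changes nothing. It divides the live items into three ordered \emph{classes}: those below $z$, the item $z$, and those above $z$. A \emph{record} is a schedule that may contain splits, each written together with its answer. A forecast is now a function on records. The true record $\sigma^*$ consists of the operations received and the correct answers.

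\begin{theorem}\label{thm:split}
For every forecast $\mu$ on records there is a deterministic structure with the following property. If the true record has $n$ insertions and $q$ splits, and $H=\log(1/\mu(\sigma^*))$ is finite, the structure answers every split and maintains the minimum and the maximum with at most $15H+34n+2q$ comparisons. For schedules without splits, the minimum alone can be maintained with at most $10H+12n$.
\end{theorem}

The rest of the section is the proof. Weights start at $\mu$, and the weight of a record is set to zero when it disagrees with an operation received or an answer given.

Let $x,y$ be distinct live items and $\sigma$ a record of positive weight. We say that $\sigma$ \emph{puts $x$ before $y$} if, at some split of $\sigma$ not yet answered, both are live and $x$ is in an earlier class than $y$. We say that $y$ \emph{covers} $x$ in $\sigma$ if $\sigma$ puts neither before the other and $y$ outlives $x$. The outcome $y<x$ of a comparison is \emph{useful} for $\sigma$ if $y$ covers $x$ in $\sigma$, or if $\sigma$ puts $x$ before $y$.

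\begin{lemma}\label{lem:useful}
For each $\sigma$, at least one of the outcomes $y<x$ and $x<y$ is useful. If $y<x$ is true and is useful for $\sigma^*$, then $y$ covers $x$ in $\sigma^*$.
\end{lemma}

\begin{proof}
If $\sigma$ puts one item before the other, the opposite outcome is useful. Otherwise one item outlives the other and so covers it. The true record never puts a larger item before a smaller one.
\end{proof}

\subsection{Two Forests}

The live items are kept in a \emph{lower forest}, in which each parent is smaller than its children and the roots form a sorted list $y_1<\dots<y_k$. To \emph{link} $x$ under $y$, after observing $y<x$, is to make $x$ a child of $y$ and to halve the weight of every record for which this outcome is useful. An item keeps its subtree when it is linked.

A detached tree with root $x$ is \emph{placed} by the following step. Let $j$ be the least index such that the outcome $y_j<x$ is useful for a mass at least $\frac12$, or $k+1$ if there is none.
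\begin{enumerate}
\item If $j\le k$ and $y_j<x$, link $x$ under $y_j$ and stop.
\item Otherwise, if $j>1$ and $x<y_{j-1}$, take $y_{j-1}$ off the list of roots, link it under $x$, and repeat the step with $j$ recomputed.
\item Otherwise insert $x$ in slot $j$ of the list of roots, and stop.
\end{enumerate}
An inserted item is placed. When an item is deleted it is removed, and the trees of its children are placed in turn. After a split has been answered, each link whose ends lie in different classes is broken, and the detached trees are placed in turn.

An \emph{upper forest} on the same items is maintained in the same way, with the order of the keys and of the classes reversed. The two forests share the weights. Their first roots are the minimum and the maximum.

\begin{lemma}\label{lem:forest}
Suppose that one forest makes $L_0$ links. Its placements take at most $4L_0+2n$ comparisons. Each link multiplies the total weight by at most $\frac34$, and at most $n$ of the links halve the weight of $\sigma^*$.
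\end{lemma}

\begin{proof}
By symmetry consider the lower forest. A step makes at most two comparisons, and it ends with a link or with an entry into the list of roots. A live item leaves that list only by being linked, so there are at most $n+L_0$ entries. This gives the first bound.

In case~1 the observed outcome is useful for a mass at least $\frac12$. In case~2 the outcome $y_{j-1}<x$ is useful for a mass below $\frac12$, so by Lemma~\ref{lem:useful} the observed outcome is useful for a mass above $\frac12$. This gives the factor $\frac34$.

If linking $x$ under $y$ halves $w(\sigma^*)$, then $y$ covers $x$ in $\sigma^*$. No later split separates the two, and $y$ is not deleted before $x$. So $x$ keeps this parent as long as it is live, and is never linked again in this forest.
\end{proof}

Without splits only the lower forest is needed. Then $2^{-H-n}\le w(\sigma^*)\le(3/4)^{L_0}$. Since $\log\frac43>\frac25$, we get $L_0\le\frac52(H+n)$, and Lemma~\ref{lem:forest} gives the bound $10H+12n$.

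\subsection{Answering a Split}

The operation $\spl(z)$ proceeds in rounds. A round begins by guessing a side for each live $x\ne z$: above if the records whose answer to this split puts $x$ above $z$ have mass at least $\frac12$, and below otherwise. Let $U$ be the set guessed above.

To \emph{check} an item is to compare it with $z$ and to set to zero the weights of the records that put it on the wrong side. Checking $z$, or an item already checked during this split, does nothing; an item checked in an earlier round is guessed correctly. The round \emph{fails}, and a new one begins, as soon as a check contradicts the guess. A failed round at least halves the total weight, and no check removes $\sigma^*$.

In the lower forest the round checks the first root that lies in $U$, if there is one. Then, for each link whose child is in $U$ and whose parent is not, it checks both ends. It does the same in the upper forest with the set guessed below. If the round does not fail, the guess is returned.

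\begin{lemma}\label{lem:rounds}
The answer returned is correct. If the two forests make $L$ links in all and $F$ rounds fail, the checks of all splits take at most $2L+4F+2q$ comparisons.
\end{lemma}

\begin{proof}
Consider a round that does not fail, and let $x\in U$. Follow parents from $x$ in the lower forest as long as they lie in $U$. The walk ends either at a child whose parent is outside $U$, and this child was checked, or at a root in $U$, which is no smaller than the checked root. In both cases $x>z$. By symmetry every item guessed below is smaller than $z$.

Suppose that both ends of a link pass their checks in some round. They then truly lie in different classes, so the link is broken at the end of this split. Each item is compared with $z$ at most once per split, so such links account for at most $2L$ comparisons over the whole run. Besides these, each round makes at most two comparisons for roots, and a failed round makes at most two for the link at which it fails. There are at most $q+F$ rounds.
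\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Lemma~\ref{lem:forest} and the effect of failed rounds, at all times
\[
2^{-H-2n}\le w(\sigma^*)\le(3/4)^L\,2^{-F}.
\]
Hence $\frac25L+F\le H+2n$; in particular all loops end. By Lemmas~\ref{lem:forest} and~\ref{lem:rounds} the number of comparisons is at most
\[
(4L+4n)+(2L+4F+2q)\le15\big(\tfrac25L+F\big)+4n+2q\le15H+34n+2q.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

\emph{Sorting versus discarding.} Suppose that a client inserts all its keys and then deletes the minimum until the queue is empty. The order of deletion is then the order of the keys, no attempt is wrong, and neither counters nor interrupted searches are needed. Without them $\Q_B$ reduces to Fredman's method of insertion. The term $n^{1/3}H^{2/3}$ is the price that our proof pays for discarded keys. It balances a constant overhead for every $B$ comparisons against $B+1$ wrong attempts per item, each of which costs $B$ bits.

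\emph{The two structures.} The queue $\Q_B$ reaches the optimal leading constant. The forests have smaller constants when $H$ is comparable to $n$, and they support splits. They also consult the forecast only about pairs of items, whereas $\Q_B$ needs a distribution on the slots of the spine.

\emph{Open problems.} (i) \emph{The remainder.} We do not know whether $\log W+O(n)$ comparisons suffice for every client, as they do for sorting. (ii) \emph{Other operations.} Melding two queues would require merging two spines, and a cut at a prescribed rank offers no pivot against which to check a guess. Our arguments cover neither. (iii) \emph{Matroids of large rank.} Corollary~\ref{cor:matroid} is no better than sorting when the rank and the corank are both linear in $n$. The lower bound of Theorem~\ref{thm:indep} shows that a linear bound in that range would have to use the exchange axiom.

\end{document}
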